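\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{A short proof of the Coolidge-Nagata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every complex rational cuspidal plane curve is Cremona equivalent to a line. This was shown by Palka under additional hypotheses, for instance for curves with more than two cusps, and by Koras and Palka in general. In place of their analysis of log minimal models we use one identity for a sequence of contractions of $(-1)$-curves. In place of most of their case distinctions we use a divisibility property of multiplicity sequences, which we deduce from a theorem of Borodzik and Livingston.
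\end{abstract}

\maketitle

\section{Main result and strategy}

A complex curve $\bar E\subseteq\PP^2$ is \emph{rational cuspidal} if its normalization is a bijection $\PP^1\to\bar E$. It is \emph{Cremona equivalent to a line} if a birational self-map of $\PP^2$ sends it birationally onto a line. The assertion that the first property implies the second is named after Coolidge and Nagata, see \cite[p.~234]{MS}.

Let $(X,D)\to(\PP^2,\bar E)$ be the minimal log resolution. Building on \cite{P-mm}, Palka \cite[Theorem 1.2]{P} proved the assertion when $\bar E$ has more than two cusps, when $D$ has more than six maximal twigs, and when $\PP^2\setminus\bar E$ is not of log general type. Koras and Palka \cite{KP} started from that result and treated the remaining curves. We know of no other proof. The one given here covers all curves at once and uses no statement from these three articles.

\begin{theorem}\label{thm:main}
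Every complex rational cuspidal curve $\bar E\subseteq\PP^2$ is Cremona equivalent to a line.
\end{theorem}

This contains \cite[Theorem 1.2]{P}. It also contains Theorems 1.1 and 1.3 of \cite{P}, which are statements about a hypothetical counterexample.

\smallskip
The strategy is as follows. Let $E_0\subseteq X_0$ be the smooth proper transform of a counterexample, obtained with as few blowups as possible, and put $p=K_X\cdot(K_X+D)$. As in \cite{P}, we start from the fact, due to Kumar and Murthy, that $|2K_{X_0}+E_0|\neq\emptyset$. We derive three constraints.
\begin{enumerate}[(1)]
\item For every $g\geq2$, at least four singular points of $\bar E$, infinitely near ones included, have multiplicity not divisible by $g$ (Proposition \ref{prop:div}).
\item We have $p+\sum_j w_j\leq5$, where $w_j=\frac56$ for an ordinary cusp and $w_j>1$ for any other cusp (Proposition \ref{prop:weights}). This is the logarithmic Bogomolov-Miyaoka-Yau (BMY) inequality, applied after deleting the $(-1)$-curves from $D$.
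\item Contracting $(-1)$-curves until $2K_{X_0}+E_0$ becomes nef expresses $2p-2$ as a sum of non-negative integers (Proposition \ref{prop:identity}).
\end{enumerate}
The first two give $p\leq3$. The sum in (3) then leaves so little room that a contradiction follows without any enumeration of dual graphs or solving of Diophantine equations.

The plan of playing the effectivity of $2K_{X_0}+E_0$ against the BMY inequality is Palka's, and (3) is a counterpart of his inequality \cite[4.4(i)]{P}. The contractions in (3) appear also in the last stage of \cite{KP}. There they are performed after the log Minimal Model Program for the whole boundary with coefficient $\frac12$, a program we never run. Deleting boundary components before applying the BMY inequality is a familiar device in the theory of open surfaces.

We use one tool which the earlier proof does not: the theorem of Borodzik and Livingston on semigroups of cusps \cite{BL}, obtained by means of Heegaard Floer homology. It serves only to prove (1), and by itself it does not exclude counterexamples (Remark \ref{rem:octic}). The other results we quote are Theorems \ref{thm:Langer}, \ref{thm:KM} and \ref{thm:MT}, versions of which are used in \cite{P} too.

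\section{Preliminaries}

\subsection{Log surfaces and divisors}

Let $B$ be a reduced divisor on a smooth projective surface. For a component $V$ of $B$ put $\beta_B(V)=V\cdot(B-V)$. If $V\cong\PP^1$ then $(K+B)\cdot V=\beta_B(V)-2$.

A \emph{chain} is an ordered sum $T=T_1+\ldots+T_k$ of smooth rational curves in which consecutive curves have intersection number $1$ and the others are disjoint. We write $T^t$ for the same chain in the opposite order. A chain contained in $B$ is a \emph{twig of $B$} if $\beta_B(T_1)=1$ and $\beta_B(T_i)=2$ for $i>1$. We do not require twigs to be maximal, nor $B$ to have simple normal crossings (snc).

Let $d(T)=\det(-T_i\cdot T_j)$, with $d(0)=1$. A chain is \emph{admissible} if $T_i^2\leq-2$ for all $i$. In this case we put $\ind(T)=d(T-T_1)/d(T)$, and we put $\ind(0)=0$.

\begin{theorem}[{\cite[Theorem 0.1]{Langer}}]\label{thm:Langer}
If $(Z,\Delta)$ is a projective log canonical surface pair and a positive multiple of $K_Z+\Delta$ is effective then $(K_Z+\Delta)^2\leq3e_{\mathrm{orb}}(Z,\Delta)$.
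\end{theorem}

We need only pairs which are locally cyclic quotients of $\CC^2$, with $\Delta$ the reduced image of a possibly empty union of coordinate axes. Then $e_{\mathrm{orb}}(Z,\Delta)$ is the Euler characteristic of $Z\setminus\Delta$ in which a point with local fundamental group $\Gamma$ has weight $1/|\Gamma|$.

\begin{lemma}\label{lem:BMY}
Let $B$ be a reduced snc-divisor on a smooth projective surface $Y$ such that $|2(K_Y+B)|\neq\emptyset$. Let $\mathcal T$ be a set of pairwise disjoint admissible chains, each being a twig or a connected component of $B$. Put $w(T)=\ind(T)$ for a twig and $w(T)=\ind(T)+\ind(T^t)-1/d(T)$ for a connected component. Then
$$(K_Y+B)^2+\sum_{T\in\mathcal T}w(T)\leq3\chi(Y\setminus B).$$
\end{lemma}

\begin{proof}
Contract each $T\in\mathcal T$ to a cyclic quotient singularity, whose order is $d(T)$. The image $(Z,\Delta)$ of $(Y,B)$ is a pair as above. The number $e_{\mathrm{orb}}(Z,\Delta)-\chi(Y\setminus B)$ is the sum of $1/d(T)$ over the contracted connected components.

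The contraction of $T$ increases the square of the log canonical divisor by $v^{\top}M^{-1}v$, where $M=(-T_i\cdot T_j)$ and $v_i=\beta_B(T_i)-2$. The first and last diagonal entries of $M^{-1}$ are $\ind(T)$ and $\ind(T^t)$, and its other two corner entries are $1/d(T)$. So the increase is $\ind(T)$ for a twig and $\ind(T)+\ind(T^t)+2/d(T)$ for a connected component. Now apply Theorem \ref{thm:Langer}.
\end{proof}

\subsection{Rational cuspidal curves}

Lines and conics satisfy Theorem \ref{thm:main}, so let $\bar E\subseteq\PP^2$ be a rational cuspidal curve of degree $d\geq3$, with cusps $q_1,\ldots,q_c$. The surface $S=\PP^2\setminus\bar E$ is affine. By Lefschetz duality it is $\QQ$-acyclic, so $\chi(S)=1$.

Let $\pi_0\colon X_0\to\PP^2$ be the shortest sequence of blowups for which the proper transform $E_0$ of $\bar E$ is smooth. Let $\pi\colon X\to X_0\to\PP^2$ be the minimal log resolution and $E\subseteq X$ the proper transform of $\bar E$. We denote the canonical divisors by $K_0$ and $K$, and the reduced total transforms of $\bar E$ by
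$$D_0=E_0+\wt Q_1+\ldots+\wt Q_c\quad\text{and}\quad D=E+Q_1+\ldots+Q_c,$$
where $\wt Q_j$ and $Q_j$ lie over $q_j$. Put $\wt Q=\sum_j\wt Q_j$.

Let $C_j\subseteq\wt Q_j$ and $\wh C_j\subseteq Q_j$ be the curves created last. They are $(-1)$-curves, and all other exceptional curves have self-intersection at most $-2$. We have $C_j\cdot E_0\geq2$, $\beta_D(\wh C_j)=3$ and $Q_j\cdot E=\wh C_j\cdot E=1$. Put
$$p=K\cdot(K+D).$$
As $D$ is a tree of rational curves, $D\cdot(K+D)=-2$, so $(K+D)^2=p-2$.

\begin{theorem}[{\cite[2.4, 2.6]{KM}}]\label{thm:KM}
If $\bar E$ is not Cremona equivalent to a line then the systems $|2K+E|$ and $|2K_0+E_0|$ are nonempty.
\end{theorem}

\begin{theorem}[{\cite{MT}, \cite[3.4.10.1]{M}}]\label{thm:MT}
A smooth $\QQ$-acyclic surface of log general type contains no curve isomorphic to $\CC^1$.
\end{theorem}

\begin{lemma}\label{lem:basic}\
\begin{enumerate}[(i)]
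\item If $V\cong\PP^1$ lies on a smooth projective rational surface $Y$ and $|2K_Y+V|\neq\emptyset$ then $V\cdot(2K_Y+V)=-V^2-4\geq0$.
\item If $\bar E$ is not Cremona equivalent to a line then $E_0^2\leq-4$, and $S$ is of log general type and contains no $\CC^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|2K_Y|=\emptyset$, no member of $|2K_Y+V|$ contains $V$.

(ii) The first assertion follows from (i) and Theorem \ref{thm:KM}. The divisor $D$ is the support of $\pi^*\bar E$, so it is big. Hence so is $2(K+D)=(2K+E)+(D-E)+D$, and Theorem \ref{thm:MT} applies.
\end{proof}

\section{Multiplicities and characteristic pairs}

By the \emph{multiplicities} of $\bar E$, or of one of its cusps, we mean the multiplicities of the successive proper transforms of $\bar E$ at the corresponding centers of $\pi_0$, listed with repetitions. They are all at least $2$. Each of them is the intersection number of $E_0$ with the total transform of the exceptional curve of the respective blowup.

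\subsection{Exceptional divisors over cusps}

A blowup is \emph{inner} if its center lies on two exceptional curves, and \emph{outer} otherwise. The centers of $X\to X_0$ lie on the proper transforms of the smooth curve $E_0$, so $K+E$ is the pullback of $K_0+E_0$. We may therefore put
$$r_j=(K+E)\cdot Q_j=(K_0+E_0)\cdot\wt Q_j,\qquad \zeta_0=K\cdot(K+E)=K_0\cdot(K_0+E_0).$$
Put also $t_j=E_0\cdot\wt Q_j$. Since $E\cdot Q_j=1$, we have
\begin{equation}\label{eq:p}
p=\zeta_0+\sum_{j=1}^c(r_j-1).
\end{equation}

\begin{lemma}\label{lem:cusp}
For every $j$ the following hold.
\begin{enumerate}[(i)]
\item $2\leq t_j\leq r_j+1$. If $t_j=r_j+1$ then the point $q_j\in\bar E$ has multiplicity $t_j$.
\item Either $E_0$ meets no component of $\wt Q_j-C_j$, and then $t_j$ divides all multiplicities of $q_j$, or it meets exactly one such component $U$, and then $U\cdot E_0=U\cdot C_j=1$ and $t_j\geq3$.
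\item Some integer $g\geq2$ divides all but at most $r_j-1$ multiplicities of $q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The intersection number of the canonical divisor with the reduced exceptional divisor is $-1$ after the first blowup. Later it grows by $1$ under an inner blowup and is unchanged under an outer one. So over $q_j$ there are $r_j$ inner blowups in $\pi$ and $r_j-t_j+1$ in $\pi_0$. If there are none in $\pi_0$ then $\wt Q_j$ is the total transform of the first exceptional curve, and $t_j$ is the multiplicity of the point $q_j$.

(ii) The smooth curve $E_0$ meets the snc-divisor $\wt Q_j$ in a single point, where it is tangent to $C_j$. If $C_j$ is the only component through this point then $t_j$ divides the intersection number of $E_0$ with any divisor supported on $\wt Q_j$.

(iii) Let $\mu_1,\ldots,\mu_l$ be the multiplicities of the branch at all centers of $\pi$ over $q_j$. We have $\mu_{l-1}=\mu_l=1$, because $C_j\cdot E_0\geq2$. Let the $k$-th blowup be the last outer one, so that $k\geq2$ and $l-k\leq r_j$. Just before it the branch meets only one exceptional curve, with intersection number $g=\mu_{k-1}$. The minimality of $\pi$ gives $g\geq2$. As in (ii), $g$ divides $\mu_1,\ldots,\mu_{k-1}$. The remaining multiplicities bigger than $1$ are among the $l-k-1\leq r_j-1$ numbers $\mu_k,\ldots,\mu_{l-2}$.
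\end{proof}

We recall the standard description of $Q_j$, see \cite{Wall}. The blowups over $q_j$ fall into \emph{blocks}, one for each Puiseux pair. A block is a nonempty run of outer blowups followed by a nonempty run of inner ones. When a block has just been completed, the curves created in it form a chain contractible to a smooth point, hence of discriminant $1$. Unless the block is the first one, this chain meets the older exceptional curves in a single point, which lies on one of its end components and on the last curve of the preceding block.

A cusp with one block has the same resolution graph as $y^a=x^b$ for some coprime $2\leq a<b$, and we say it is of \emph{type $(a,b)$}. Every cusp of prime multiplicity is of this kind. Cusps of type $(2,3)$ are called \emph{ordinary}.

\begin{proposition}\label{prop:weights}
If $\bar E$ is not Cremona equivalent to a line then
\begin{equation}\label{eq:BMY}
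p+w_1+\ldots+w_c\leq5
\end{equation}
for some numbers $w_j$ such that $w_j=\frac56$ if $q_j$ is ordinary and $w_j>1$ otherwise. Moreover, if $q_j$ is of type $(a,b)$ then $w_j\geq2-\frac{a^2+a+1}{ab}$.
\end{proposition}

\begin{proof}
Put $B=D-\sum_j\wh C_j$. Since $B$ contains $E$, Theorem \ref{thm:KM} gives $|2(K+B)|\neq\emptyset$. From $\beta_D(\wh C_j)=3$ we get $(K+B)^2=p-2-3c$ and $\chi(X\setminus B)=1-c$. So Lemma \ref{lem:BMY} gives \eqref{eq:BMY}, where $w_j$ is the sum of the numbers $w(T)$ over the chains in $Q_j-\wh C_j$ chosen below.

We need two computations. First, removing $\wh C_j$ from the chain created in the last block leaves two chains $W$ and $T$, where $T\neq0$ is a connected component of $B$ and $W$ may be zero. Order both starting next to $\wh C_j$. Expanding the discriminant of the whole chain gives $1=d(W)d(T)(1-\ind(W)-\ind(T))$, that is,
\begin{equation}\label{eq:inner}
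\ind(W)+\ind(T)=1-\frac1{d(W)d(T)}\geq\frac12.
\end{equation}

Second, the first block is a resolution of type $(a,b)$ for some $a,b$. Its last curve separates two chains $T_a$ and $T_b$, which we order starting from the far ends. In the toric resolution of $y^a=x^b$ the exceptional curves correspond to the interior rays of a regular fan with consecutive primitive vectors
$$(1,0),\ (\lceil b/a\rceil,1),\ \ldots,\ (b,a),\ \ldots,\ (1,1),\ (0,1),$$
and the last curve corresponds to $(b,a)$. The discriminant of the chain lying strictly between two of these vectors is their determinant. Therefore
\begin{equation}\label{eq:outer}
d(T_a)=a,\quad d(T_b)=b,\quad \ind(T_a)=\Bigl\lceil\frac ba\Bigr\rceil-\frac ba,\quad \ind(T_b)=1-\frac ab.
\end{equation}
It follows that $\ind(T_a)+\ind(T_b)>\frac12$. This is clear for $b>2a$, and for $a<b<2a$ the sum is $3-\frac ba-\frac ab>\frac12$.

Suppose there are at least two blocks. Choose the connected component $T$ of $B$ and the twigs $T_a$, $T_b$, $W$ of $B$, omitting $W$ if it is zero. They are pairwise disjoint. Since $\ind(T^t)\geq1/d(T)$, we obtain
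$$w_j\geq\ind(T_a)+\ind(T_b)+\ind(W)+\ind(T)>1.$$

Suppose there is one block. Choose the two connected components $T_a$, $T_b$ of $B$. By \eqref{eq:inner} and \eqref{eq:outer}
$$w_j=2-\frac{a^2+a+1}{ab}+\Bigl(\Bigl\lceil\frac ba\Bigr\rceil-\frac{b+1}a\Bigr),$$
and the term in parentheses is non-negative. Thus $w_j>1$ if $b\geq a+2$. If $b=a+1$ then $w_j=2-\frac2a-\frac1{a(a+1)}$, which is $\frac56$ for $a=2$ and exceeds $1$ for $a\geq3$.
\end{proof}

\subsection{Divisibility of multiplicities}

For a plane branch let $v(h)$ denote its intersection number with $h\in\OO=\CC\{x,y\}$. For an integer $k$ put
$$R(k)=\dim\OO/\{h:v(h)\geq k\}.$$
This is the number of elements smaller than $k$ in the semigroup of the branch. Let $R_j$ be this function for the cusp $q_j$.

\begin{theorem}[{\cite[Theorems 5.4, 6.5]{BL}, in the form of \cite[Theorem 1.3.7]{BN}}]\label{thm:BL}
For every integer $l$ with $0\leq l\leq d-3$,
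$$\min\{R_1(k_1)+\ldots+R_c(k_c):k_1+\ldots+k_c=ld+1\}=\tfrac12(l+1)(l+2).$$
\end{theorem}

The next lemma passes from semigroups to multiplicities. It is a case of the Hoskin-Deligne formula for the colength of a complete ideal. Compare also \cite{BN}, where the above minimum is shown to depend only on the list of multiplicities.

\begin{lemma}\label{lem:HD}
Let $\mu_1,\mu_2,\ldots$ be the multiplicity sequence of a plane branch, continued indefinitely by $1$'s. For every integer $k$ there are integers $a_i\geq0$, almost all zero, such that $\sum a_i\mu_i\geq k$ and $\sum a_i(a_i+1)=2R(k)$.
\end{lemma}

\begin{proof}
For $k\leq0$ take $a_i=0$. For $k>0$ we use induction on $k$, for all branches simultaneously. Choose coordinates with $v(x)=\mu_1<v(y)$ and blow up by putting $y=xz$. Let $\OO'=\CC\{x,z\}$ and let $R'$ be the function attached to the proper transform. Put $I=\{h\in\OO:v(h)\geq k\}$, and let $a\geq1$ be maximal such that $I\subseteq(x,y)^a$. Put $I'=\{h\in\OO':v(h)\geq k-a\mu_1\}$.

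Division by $x^a$ gives an injective $\CC\{x\}$-linear map $(x,y)^a/I\to\OO'/I'$. Take $h\in I$ of order $a$. Then $h/x^a\in I'$ restricts on $\{x=0\}$ to a nonzero polynomial of degree at most $a$. By Weierstrass division $\OO'/I'$ is generated over $\CC\{x\}$ by $1,z,\ldots,z^{a-1}$, so the map is also surjective. Hence $R(k)=\frac12a(a+1)+R'(k-a\mu_1)$. Put $a_1=a$ and apply the inductive hypothesis to the proper transform.
\end{proof}

\begin{proposition}\label{prop:div}
For every integer $g\geq2$ at least $-E_0^2$ multiplicities of $\bar E$ are not divisible by $g$. In particular, if $\bar E$ is not Cremona equivalent to a line then there are at least four such multiplicities.
\end{proposition}

\begin{proof}
Let $m_1,\ldots,m_s$ be the multiplicities and let $\gamma=-E_0^2$. Put $f(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. We show that for every real $\alpha$
\begin{equation}\label{eq:f}
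\sum_{i=1}^sf(\alpha m_i)\geq\gamma f(\alpha).
\end{equation}
The function $f$ is even and $1$-periodic, so we may assume $0\leq\alpha\leq\frac12$.

Put $a_0=\lfloor\alpha d\rfloor$; then $0\leq a_0\leq d-2$. After extending the list by finitely many terms $m_{s+1}=\ldots=m_{s+u}=1$ we can find integers $a_1,\ldots,a_{s+u}$ with
$$\sum a_im_i\geq(a_0-1)d+1\quad\text{and}\quad\sum a_i(a_i+1)=a_0(a_0+1),$$
where from now on sums run over $1\leq i\leq s+u$. Indeed, for $a_0=0$ take all $a_i=0$, and otherwise combine Theorem \ref{thm:BL} for $l=a_0-1$ with Lemma \ref{lem:HD}. The equalities $E_0^2=-\gamma$ and $K_0\cdot E_0=\gamma-2$ read
$$\sum m_i^2=d^2+\gamma+u\quad\text{and}\quad\sum m_i=3d-2+\gamma+u.$$
For every integer $a$ and real $x$ we have
$$f(x)\geq(x-a)(a+1-x)=-x^2+x+2ax-a(a+1),$$
with equality for $a=\lfloor x\rfloor$. Sum this over $(x,a)=(\alpha m_i,a_i)$ and subtract the equality for $(x,a)=(\alpha d,a_0)$. We get
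$$\sum f(\alpha m_i)-f(\alpha d)\geq-\alpha^2(\gamma+u)+\alpha(2d-2+\gamma+u)+2\alpha(1-d)=(\gamma+u)f(\alpha).$$
The added terms contribute $uf(\alpha)$ to the left-hand side and $f(\alpha d)\geq0$, so \eqref{eq:f} follows.

Replacing $g$ by a prime factor, we may assume it is prime. Then $\sum_{k=1}^{g-1}f(km/g)$ is zero if $g$ divides $m$, and otherwise it equals $\sum_{k=1}^{g-1}f(k/g)>0$. Summing \eqref{eq:f} over $\alpha=k/g$ proves the first assertion. The second follows by Lemma \ref{lem:basic}(ii).
\end{proof}

The proof of \eqref{eq:f} amounts to taking a Legendre transform. It was suggested by the descriptions of the knot invariant $\Upsilon$ in \cite{BH} and \cite{FK}.

\begin{remark}\label{rem:octic}
A hypothetical octic with two cusps, of types $(3,16)$ and $(2,13)$, satisfies the genus formula and all equalities of Theorem \ref{thm:BL}. For it $2K_0+E_0$ is the class of a conic through five points, hence is effective. Thus these equalities alone do not force $|2K_0+E_0|$ to be empty. This configuration, which occurs in the proof of \cite[4.6]{P}, violates \eqref{eq:BMY}.
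\end{remark}

\section{Minimal models}

In the rest of the article $\bar E$ is assumed not to be Cremona equivalent to a line. We construct contractions of $(-1)$-curves
$$X_0\xrightarrow{\ \sigma_0\ }X_1\xrightarrow{\ \sigma_1\ }\ldots\xrightarrow{\ \sigma_{n-1}\ }X_n,\qquad n\geq0.$$
We write $K_i$ for the canonical divisor of $X_i$, and $E_i$, $D_i$ for the direct images of $E_0$, $D_0$.

Suppose $E_i\cong\PP^1$ and $|2K_i+E_i|\neq\emptyset$, which holds for $i=0$. If $2K_i+E_i$ is nef, put $n=i$. Otherwise let $L_i$ be a curve which it intersects negatively. Then $L_i^2<0$. By Lemma \ref{lem:basic}(i) $L_i\neq E_i$, so $K_i\cdot L_i<0$. Hence $L_i$ is a $(-1)$-curve and
$$e_i:=L_i\cdot E_i\in\{0,1\}.$$
Let $\sigma_i$ be its contraction. Then again $E_{i+1}\cong\PP^1$ and $|2K_{i+1}+E_{i+1}|\neq\emptyset$. The process stops because the Picard rank drops. The divisors $D_i$ are reduced and connected, but may have complicated singularities.

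Let $N$ and $L_i^*$ be the pullbacks to $X_0$ of $2K_n+E_n$ and of $L_i$. The divisor $N$ is nef and
\begin{equation}\label{eq:N}
2K_0+E_0\sim N+\sum_{i<n}(2-e_i)L_i^*.
\end{equation}
Put $\zeta_i=K_i\cdot(K_i+E_i)$ and $\lambda_i=L_i\cdot(K_i+D_i)$.

\begin{lemma}\label{lem:zeta}
We have $\zeta_n=\zeta_0+\#\{i:e_i=0\}\geq1$. If $\zeta_n=1$ then $E_n^2=-4$ and $N^2=N\cdot E_0=0$.
\end{lemma}

\begin{proof}
We compute $\zeta_{i+1}=\zeta_i+1-e_i$. Furthermore, $0\leq N^2=4\zeta_n+E_n^2$ and $0\leq N\cdot E_0=-E_n^2-4$.
\end{proof}

The following is all we need to know about the position of the curves $L_i$.

\begin{lemma}\label{lem:L}\
\begin{enumerate}[(i)]
\item If $L_i\not\subseteq D_i$ then $L_i$ meets $D_i$ in at least two points, so $\lambda_i=L_i\cdot D_i-1\geq1$.
\item If $L_i\subseteq D_i$ then $\lambda_i=\beta_{D_i}(L_i)-2\geq0$.
\item Every curve contracted by $X\to X_i$ is mapped into $\Sing D_i$.
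\end{enumerate}
\end{lemma}

\begin{proof}
We prove by induction on $i$ part (iii) together with the statement
\begin{center}
$(*)$\quad $X_i\setminus D_i$ is an open subset of $S$, and no twig of $D_i$ contains a $(-1)$-curve.
\end{center}
Both hold for $i=0$. Indeed, $X\to X_0$ is an isomorphism away from the points $C_j\cap E_0$. The only $(-1)$-curves in $D_0$ are the $C_j$, and they lie in no twig because $C_j\cdot E_0\geq2$.

Assume both hold for some $i<n$. The surface $S$ is affine and contains no $\CC^1$, which gives (i). If $L_i\subseteq D_i$ then $\beta_{D_i}(L_i)\neq0$ by connectedness and $\beta_{D_i}(L_i)\neq1$ by $(*)$, which gives (ii). In both cases $x=\sigma_i(L_i)$ is a singular point of $D_{i+1}$. So (iii) holds for $i+1$, and $X_{i+1}\setminus D_{i+1}\cong X_i\setminus(D_i\cup L_i)$.

Suppose $x$ lies on a twig of $D_{i+1}$. Then it is a node which separates $D_{i+1}$. If $L_i\not\subseteq D_i$ then $D_i$ is the proper transform of $D_{i+1}$, so it is disconnected. If $L_i\subseteq D_i$ then $L_i$ lies in a twig of $D_i$. Both are impossible. Thus $\sigma_i$ is an isomorphism over a neighbourhood of each twig of $D_{i+1}$, and $(*)$ holds for $i+1$.
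\end{proof}

\begin{proposition}\label{prop:identity}
The following equality holds, and all terms on its right-hand side are non-negative integers:
\begin{equation}\label{eq:identity}
2(p-\zeta_n)=\sum_{j=1}^c(t_j-2)+N\cdot\wt Q+\sum_{i<n}(2-e_i)\lambda_i.
\end{equation}
\end{proposition}

\begin{proof}
By adjunction $(2K_i+E_i)\cdot(K_i+E_i)=2\zeta_i-2$. Intersect \eqref{eq:N} with $K_0+D_0=K_0+E_0+\wt Q$. By \eqref{eq:p} the left-hand side gives
$$2\zeta_0-2+\sum_j(2r_j-t_j)=2p-2-\sum_j(t_j-2).$$
By the projection formula the right-hand side gives $2\zeta_n-2+N\cdot\wt Q+\sum_i(2-e_i)\lambda_i$. The terms are non-negative by Lemmas \ref{lem:cusp}(i) and \ref{lem:L} and because $N$ is nef.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We keep the assumption and the notation of the previous section and derive a contradiction.

\begin{claim}\label{cl:1}
After renumbering the cusps, $t_1\geq3$. Moreover, $p\leq3$. If $p=3$ then either $c=1$, or $c=2$ and $q_2$ is ordinary, so at most one multiplicity of $\bar E$ does not belong to $q_1$.
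\end{claim}

\begin{proof}
By Proposition \ref{prop:div} some multiplicity is odd, say one belonging to $q_1$. Then $t_1\geq3$ by Lemma \ref{lem:cusp}(ii). The cusp $q_1$ is not ordinary, so \eqref{eq:BMY} gives $p+\sum_{j\geq2}w_j<4$. The claim follows from the bounds on $w_j$ in Proposition \ref{prop:weights}.
\end{proof}

\begin{claim}\label{cl:2}
We have $e_i=0$ for some $i$.
\end{claim}

\begin{proof}
Otherwise $\zeta_0\geq1$ by Lemma \ref{lem:zeta}, so $\sum_j(r_j-1)\leq p-1$ by \eqref{eq:p}. Lemma \ref{lem:cusp}(i) gives $r_1\geq2$ and $r_j\geq1$ for all $j$. Hence $p\in\{2,3\}$.

If $p=3$ then $r_1\leq3$. By Lemma \ref{lem:cusp}(iii) and Claim \ref{cl:1} some $g\geq2$ divides all but at most three multiplicities of $\bar E$. This contradicts Proposition \ref{prop:div}.

If $p=2$ then $(r_1,t_1)=(2,3)$ and $(r_j,t_j)=(1,2)$ for $j\geq2$. By Lemma \ref{lem:cusp}(i) $q_1$ is of type $(3,b_1)$ and the other cusps are of types $(2,b_j)$. The multiplicities of $q_1$ are $\lfloor b_1/3\rfloor$ threes and at most one two. Those of $q_j$, $j\geq2$, are $\lfloor b_j/2\rfloor$ twos. Proposition \ref{prop:div} with $g=2$ gives $b_1\geq13$, so $w_1\geq\frac53$. With $g=3$ it shows that either $c\geq3$, or $c=2$ and $b_2\geq7$. In both cases $\sum_{j\geq2}w_j\geq\frac32$. But $2+\frac53+\frac32>5$, contrary to \eqref{eq:BMY}.
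\end{proof}

Let $k$ be the least index with $e_k=0$.

\begin{claim}\label{cl:3}
We have $L_k\not\subseteq D_k$, $p=3$ and $\zeta_n=\lambda_k=1$. The curve $E_0$ meets two components $C=C_1$ and $U$ of $\wt Q_1$, with $U\cdot E_0=U\cdot C=1$, and
\begin{equation}\label{eq:one}
(C\cdot E_0-2)+N\cdot\wt Q+\sum_{i\neq k}(2-e_i)\lambda_i=1.
\end{equation}
\end{claim}

\begin{proof}
By the choice of $k$ the morphism $X_0\to X_k$ is an isomorphism over $X_k\setminus E_k$. So $L_k$ lifts to a $(-1)$-curve on $X_0$ disjoint from $E_0$. There is no such curve in $D_0$, hence $L_k\not\subseteq D_k$ and $\lambda_k\geq1$.

Since $t_1\geq3$, the right-hand side of \eqref{eq:identity} is at least $3$. As $p\leq3$ and $\zeta_n\geq1$, we get $p=3$, $\zeta_n=1$ and then $\lambda_k=1$. By Claim \ref{cl:1} and Proposition \ref{prop:div} the number $t_1$ does not divide all multiplicities of $q_1$. Thus Lemma \ref{lem:cusp}(ii) provides $U$, and $\sum_j(t_j-2)=t_1-2=C\cdot E_0-1$. Now \eqref{eq:identity} becomes \eqref{eq:one}.
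\end{proof}

\begin{claim}\label{cl:4}
We have $e_i=0$ for all $i$.
\end{claim}

\begin{proof}
Suppose not, and let $l$ be the least index with $e_l=1$. Then $X_0\to X_l$ is an isomorphism near $E_0$.

Assume first that $L_l\subseteq D_l$. Then $L_l$ is the image of $U$, the only component of $D_0$ whose intersection number with $E_0$ is $1$. At one point it meets both $E_l$ and the image of $C$. Since $U^2\leq-2$ and $L_l^2=-1$, it also passes through the image of a curve contracted by $X_0\to X_l$. This point is not on $E_l$, and by Lemma \ref{lem:L}(iii) it lies on another component of $D_l$. Hence $\beta_{D_l}(L_l)\geq3$, that is, $\lambda_l\geq1$. The curve $C$ is never contracted, because its images meet the curves $E_i$ at least twice. So $C\cdot L_i^*\geq0$ for all $i$, and $C\cdot L_l^*\geq1$. Intersecting \eqref{eq:N} with $C$ we get $C\cdot E_0-2\geq1$. Together with $\lambda_l\geq1$ this contradicts \eqref{eq:one}.

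Thus $L_l\not\subseteq D_l$, and \eqref{eq:one} gives $\lambda_l=1$ and $C\cdot E_0=2$. By Lemma \ref{lem:L}(i), for $i\in\{k,l\}$ the curve $L_i$ meets $D_i$ in exactly two points, transversally, and avoids $\Sing D_i$. By Lemma \ref{lem:L}(iii) the proper transforms $A$, $A'$ of $L_k$, $L_l$ on $X$ are disjoint $(-1)$-curves. Each meets $D$ transversally in two smooth points and avoids the curves contracted by $X\to X_0$. Put
$$B=D+A+A'-\wh C_1.$$
This is an snc-divisor containing $E$, and
$$(K+B)^2=(p-2)+1+1-3=0,\qquad\chi(X\setminus B)=\chi(S)-2\chi(\CC^*)-1=0.$$
Because $C\cdot E_0=2$ and $U\cdot E_0=1$, the morphism $X\to X_0$ consists over $q_1$ of two blowups. The first of them gives rise to a $(-2)$-curve on $X$ whose only neighbours in $D$ are $\wh C_1$ and the proper transform of $U$. This curve is a twig of $B$, so Lemma \ref{lem:BMY} yields $\frac12\leq0$, which is absurd.
\end{proof}

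\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By Claim \ref{cl:4} and \eqref{eq:N} the class of $N-E_0$ is divisible by $2$. So $N\cdot U$ is odd, and \eqref{eq:one} forces
$$N\cdot U=1,\qquad N\cdot C=0,\qquad C\cdot E_0=2.$$
By Claim \ref{cl:4} and Lemma \ref{lem:zeta} we have $E_0^2=E_n^2=-4$ and $N^2=N\cdot E_0=0$. The divisor $F=E_0+2C$ therefore satisfies $F^2=F\cdot N=0$ and $F\cdot U=3$. By the Hodge index theorem $F$ is numerically proportional to $N$, hence
$$E_0\equiv3N-2C.$$
The total transforms of the exceptional curves of the blowups in $\pi_0$ are pairwise orthogonal, and $C$ is one of them. Intersecting with them we find that all multiplicities of $\bar E$ except one are divisible by $3$. This contradicts Proposition \ref{prop:div}.
\end{proof}

\end{document}
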